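\documentclass[journal,onecolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\cp}{\mathtt{P}_{\mathrm{MRC}}}
\newcommand{\cpfc}{\mathtt{P}^{\mathrm{FC}}_{\mathrm{MRC}}}
\newcommand{\md}{m_{\mathrm{D}}}
\newcommand{\mi}{m_{\mathrm{I}}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\rv}[1]{\mathsf{#1}}
\allowdisplaybreaks

\begin{document}
\title{MRC Receivers with Arbitrarily Many Branches under Spatial Interference Correlation and Nakagami Fading}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a Poisson field of interferers, the exact success probability of interference-aware maximal-ratio combining (MRC) has been known only for up to two antennas and an integer Nakagami parameter on the desired link. We derive it for every number $N$ of antennas and all real Nakagami parameters, with receiver noise. The formula contains no derivatives, but its integrals have dimension up to $N$. We therefore give two further representations in which $N$ appears only as an exponent. The first is an exact series around the full-correlation model, with a geometric error bound that does not depend on $N$. The second allows any fading law on the desired link. For a given Nakagami network, it shows that $O(\log(1/\epsilon))$ nested integrals determine the success probability to within $\epsilon$, uniformly in $N$ and the threshold. We also find the exact low-outage constant for every $N$. It shows that (i) for path loss exponents of at least four, the full-correlation model overestimates outage most in the low-outage limit, and (ii) for Rayleigh-faded interferers, this overestimate is unbounded in $N$.
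\end{abstract}

\section{Introduction}
A receiver with several antennas can protect a link against fading by adding up suitably weighted copies of the signal. Interference-aware maximal-ratio combining (MRC) chooses the weights from the channel gain and the interference-plus-noise power of each branch \cite{brennan}. Its output signal-to-interference-plus-noise ratio (SINR) is modeled as the sum of the branch SINRs. The summands are dependent, because all antennas hear the same interferers, and they have different denominators, because those interferers fade separately on each antenna. Together, these two features have confined the exact analysis to two branches.

\subsection{Related Work and Motivation}
For Poisson interferers, Haenggi \cite{haenggi} solved the corresponding problem for selection combining. Tanbourgi, Dhillon, Andrews and Jondral \cite{rayleigh} found the MRC success probability for $N=2$ under Rayleigh fading without noise, and gave bounds for $N>2$. In \cite{dual}, the work closest to ours, they added noise and Nakagami fading with an integer parameter on the desired link. They left $N>2$ as an open problem. Cellular versions of the dual-branch result appear in \cite{hetnet}. For general $N$, one can assume equal interference on all branches \cite{hunter}, or use the mixture model of Ghosh and Dhillon \cite{ghosh}. Both approaches replace the joint law of the interference by a simpler one. We know of no exact result for $N>2$.

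We use three existing ideas. First, a Bessel kernel relates the Laplace transform of a random variable to that of its reciprocal \cite{direnzo}. Trigui, Affes and Liang \cite[Lemma~1, Cor.~1]{trigui} applied this to single-antenna links with general fading, and our kernel \eqref{eq:w} is theirs. Second, Poisson functionals can be expanded in iterated differences \cite{blaszczyszyn,molchanov,last}. Our series has this form, but it perturbs between mutually singular infinite intensity measures, and we prove its convergence directly. Third, treating the strongest interferers separately is a standard device \cite{weber}.

\subsection{Contributions and Outcomes}
\textit{Success probability for $N$-branch MRC:} Theorem~\ref{thm:main} removes both restrictions of \cite[Theorem~1]{dual}. It holds for all $N$ and all real Nakagami parameters.

\textit{Representations whose dimension does not grow with $N$:} Theorem~\ref{thm:series} expands the outage probability in a geometrically convergent series. The $k$th term has $k+3$ nested integrals, whatever $N$ is. The error bound is independent of $N$ but grows with the threshold $T$. Theorem~\ref{thm:uniform} covers the remaining regime, in which $T$ grows with $N$, and needs no assumption on the shape of the desired-link fading.

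\textit{Low-outage regime and the full-correlation model:} Proposition~\ref{prop:asym} gives the low-outage constant as a single integral. Proposition~\ref{prop:fc} uses it to measure the error made by assuming equal interference on all branches.

\textbf{Notation:} Random variables are set in sans-serif type. For $z\in\mathbb{R}_+^j$ we write $|z|=z_1+\dots+z_j$, and $[k]=\{1,\dots,k\}$. Special functions are as in \cite{nist}.

\section{System Model}
We use the model of \cite{dual}. The receiver has $N$ antennas and sits at the origin, at distance $d$ from its transmitter. The interferers form a stationary Poisson point process (PPP) $\Phi=\{\rv{x}_i\}\subset\mathbb{R}^2$ of density $\lambda>0$. The path loss exponent is $\alpha>2$, and the noise power is $\sigma=1/\mathtt{SNR}\ge0$. Put
\[
\delta=2/\alpha,\qquad \Lambda=\pi\lambda d^2,\qquad c=\Lambda\,\Gamma(1-\delta).
\]
The normalized path gains $\rv{v}_i=(d/\|\rv{x}_i\|)^\alpha$, numbered in decreasing order, form a PPP on $(0,\infty)$ with intensity $\nu(\mathrm dv)=\Lambda\delta v^{-1-\delta}\dd v$.

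The fading power gains at antenna $n$ are $\rv{g}_n$ for the desired link and $\rv{h}_{n,i}$ for interferer $i$. They are independent and Gamma distributed with mean one and shapes $\md>0$ and $\mi>0$, respectively. We write $\rv{h}=(\rv{h}_n)_n$ for the gains of a generic interferer. The post-combiner SINR and the success probability at threshold $T>0$ are
\begin{equation}\label{eq:model}
\rv{S}=\sum_{n=1}^N\frac{\rv{g}_n}{\rv{Y}_n},\qquad \rv{Y}_n=\sigma+\rv{I}_n,\qquad \rv{I}_n=\sum_i\rv{v}_i\rv{h}_{n,i},\qquad \cp=\P(\rv{S}\ge T).
\end{equation}
In the \emph{full-correlation (FC) model}, every $\rv{I}_n$ is replaced by $\rv{I}_1$. Its success probability is $\cpfc$.

By the probability generating functional (PGFL) of the PPP, $\E e^{-z\cdot\rv{Y}}=e^{-\sigma|z|-\A(z)}$, where
\begin{equation}\label{eq:A}
\A(z)=\int_0^\infty\Big(1-\prod_n(1+vz_n/\mi)^{-\mi}\Big)\nu(\mathrm dv)=c\,\E\big[(z\cdot\rv{h})^\delta\big].
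\end{equation}
For $z\in\mathbb{R}_+^j$ with $j<N$, the missing coordinates are taken to be zero. The unfaded interference $\rv{U}=\sum_i\rv{v}_i$ is one-sided stable, with $\E e^{-|z|\rv{U}}=e^{-\A_0(z)}$ and $\A_0(z)=c|z|^\delta$. Since $x\mapsto x^\delta$ is concave,
\begin{equation}\label{eq:a}
a\A_0\le\A\le\A_0,\qquad a=\E[\rv{h}_1^\delta]=\frac{\Gamma(\mi+\delta)}{\mi^\delta\,\Gamma(\mi)}<1.
\end{equation}

\section{Success Probability of $N$-Branch MRC}
The desired link enters through the kernel
\begin{equation}\label{eq:w}
w(z)=\E\Big[\sqrt{\rv{g}_1/z}\;J_1\big(2\sqrt{\rv{g}_1z}\big)\Big]={}_1F_1(\md+1;2;-z/\md).
\end{equation}
We have $|w|\le1$, because $|J_1(x)|\le x/2$. Also $w(z)=O(z^{-\md-1})$ as $z\to\infty$, so $w$ is integrable. Noise and interference enter through the entire function
\[
\mathcal W(x,y)=\sum_{k,l\ge0}\frac{(-x)^l(-y)^k}{l!\,k!\,\Gamma(1+l+k\delta)},
\]
which for $x=0$ is Wright's generalized Bessel function.

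\begin{theorem}[Success probability of $N$-branch MRC]\label{thm:main}
For all $N\ge1$, $\md,\mi>0$, $\alpha>2$ and $\sigma\ge0$,
\begin{equation}\label{eq:main}
\cp=\sum_{j=1}^N(-1)^{j+1}\binom Nj\int_{\mathbb{R}_+^j}\mathcal W\big(\sigma T|z|,\,T^\delta\A(z)\big)\prod_{n=1}^jw(z_n)\dd z .
\end{equation}
The factor $\mathcal W$ is bounded by one in absolute value, so the integrals converge absolutely.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:main}.
\end{IEEEproof}

For integer $\md$, one integration can be done explicitly. Let $\mathbb S_j=\{\theta\in\mathbb{R}_+^j:|\theta|=1\}$ carry the measure $\mathrm d\theta=\mathrm d\theta_1\cdots\mathrm d\theta_{j-1}$, with $\mathbb S_1$ a point of mass one.

\begin{corollary}[Integer $\md$]\label{cor:int}
Let $\md=m$ be an integer. Define polynomials $e_{j,p}$ through the Laguerre product $r^{j-1}\prod_{n=1}^jL^{(1)}_{m-1}(r\theta_n)=\sum_pe_{j,p}(\theta)\,r^p$. Then
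\begin{equation}\label{eq:int}
\cp=\sum_{j=1}^N(-1)^{j+1}\binom Nj\sum_{p=j-1}^{jm-1}\int_{\mathbb S_j}e_{j,p}(\theta)\,\frac{\partial^p}{\partial T^p}\Big[T^pe^{-\sigma mT-(mT)^\delta\A(\theta)}\Big]\dd\theta .
\end{equation}
\end{corollary}
\begin{IEEEproof}
Kummer's transformation gives $w(z)=m^{-1}e^{-z/m}L^{(1)}_{m-1}(z/m)$. In \eqref{eq:main}, write $\mathcal W$ as the expectation \eqref{eq:WJ} and substitute $z=mr\theta$. The $r$-integral follows from
\[
\int_0^\infty r^pe^{-r}J_0(2\sqrt{rTx})\dd r=\frac{\partial^p}{\partial T^p}\big[T^pe^{-Tx}\big],
\]
which is checked by comparing power series. Take $x=m\,\theta\cdot\rv{Y}$ and average.
\end{IEEEproof}

For $N=2$, \eqref{eq:int} expresses the quantity in \cite[Theorem~1]{dual} by a single integral over $[0,1]$. For $N=3$, $\md=1$ and $\sigma=0$, it reads, with $x=T^\delta\A(\theta)$,
\[
\cp=3e^{-acT^\delta}-3\int_{\mathbb S_2}(1-\delta x)e^{-x}\dd\theta+\int_{\mathbb S_3}\big(2-\delta(3+\delta)x+\delta^2x^2\big)e^{-x}\dd\theta .
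\]

\begin{remark}
The proof of Theorem~\ref{thm:main} uses only the integrability of $w$ and the second expression in \eqref{eq:A}. It therefore also covers Rician desired links, and interferer gains that are exchangeable across antennas with a finite $\delta$th moment.
\end{remark}

\section{Representations for Large $N$}
The dimension of the integrals in \eqref{eq:main} grows with $N$. This section shows how to avoid that growth.

\subsection{An Exact Series around the FC Model}
Suppose that all branches share a constant interference-plus-noise power $x>0$, and that finitely many faded interferers with path gains $v_A=(v_i)_{i\in A}$ are added. The branches are then independent. By \eqref{eq:wL} and Laplace inversion, the outage probability is
\begin{equation}\label{eq:Q}
Q_N(x;v_A)=\frac1{2\pi\ii}\int_{\operatorname{Re}u=1/T}\frac{e^{uT}}{u}\bigg(1-\int_0^\infty w(z)\,e^{-xz/u}\prod_{i\in A}\Big(1+\frac{v_iz}{\mi u}\Big)^{-\mi}\dd z\bigg)^{N}\dd u .
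\end{equation}
Choose $b\in[a,1]$ such that
\[
\rho=\max\{1-b,\;b-a\}/b<1,
\]
and put $\beta=b^{1/\delta}$ and $\kappa=c(\md T)^\delta$. Define
\begin{equation}\label{eq:pk}
p_k=\frac1{k!}\int_{\mathbb{R}_+^k}\sum_{A\subseteq[k]}(-1)^{k-|A|}\,\E\,Q_N\Big(\sigma+\beta\rv{U}+\beta\sum_{i\in[k]\setminus A}v_i;\ v_A\Big)\,\nu(\mathrm dv_1)\cdots\nu(\mathrm dv_k).
\end{equation}
This term records the joint effect of letting $k$ interferers fade, instead of giving them the constant gain $\beta$. Counting the average over $\rv{U}$, it has $k+3$ nested integrals, and $N$ occurs only as the exponent in \eqref{eq:Q}.

\begin{theorem}[Series representation]\label{thm:series}
For all $N\ge1$, $\md,\mi>0$, $\alpha>2$ and $\sigma\ge0$, the integrals \eqref{eq:pk} converge absolutely and
\begin{equation}\label{eq:series}
1-\cp=\sum_{k=0}^\infty p_k .
\end{equation}
For each $R\in(1,1/\rho)$ there is a constant $C_R$, independent of $N$, $T$, $\lambda$, $d$ and $\sigma$, such that
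\begin{equation}\label{eq:pkbound}
|p_k|\le e^{C_R\kappa}R^{-k}.
\end{equation}
If $\md$ is an integer, then also $|p_k|\le(2e\kappa/k)^k$ for $k\ge1$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:series}.
\end{IEEEproof}

\begin{remark}
The choice $b=(1+a)/2$ is always allowed and gives $\rho=(1-a)/(1+a)$. For $b=a$, the variable $\beta\rv{U}$ has the law of $\rv{I}_1$, so $p_0=1-\cpfc$ and the other terms are the exact corrections to the FC model. This choice is allowed when $a>1/2$. That includes all $\mi\ge1/2$, since $a\ge(1+\delta/\mi)^{\delta-1}\ge e^{-1/(4\mi)}$ by Wendel's inequality \cite{wendel}. For $\alpha=4$ and $\mi=1$, the two choices give $\rho\approx0.06$ and $\rho\approx0.13$.
\end{remark}

\subsection{Uniformity in the Threshold, and Arbitrary Desired Fading}
By \eqref{eq:pkbound}, $O(1+\kappa+\log(1/\epsilon))$ terms give accuracy $\epsilon$. This count is independent of $N$ at a fixed threshold, but it is of order $N^\delta$ when $T$ is proportional to $N$. To remove this dependence, we keep the $K$ nearest interferers and describe all others by $K$ power sums,
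\[
\rv{M}_j=\sum_{i>K}(\rv{v}_i/\rv{v}_K)^j,\qquad j\in[K].
\]
The law of $(\rv{v}_1,\dots,\rv{v}_K)$ is $e^{-\Lambda v_K^{-\delta}}\prod_i\nu(\mathrm dv_i)$ on $v_1>\dots>v_K$. Given these points, $(\rv{M}_j)$ has the characteristic function
\begin{equation}\label{eq:cf}
\eta\mapsto\exp\Big(\Lambda\rv{v}_K^{-\delta}\int_0^1\big(e^{\ii\sum_j\eta_jr^j}-1\big)\,\delta r^{-1-\delta}\dd r\Big),
\end{equation}
which is integrable over $\mathbb{R}^K$ (Appendix~\ref{app:uniform}). So the density of $(\rv{M}_j)$ is a $K$-fold Fourier integral.

For $\operatorname{Re}s>0$ put $\zeta=s\rv{v}_K/\mi$ and
\[
L_K(s)=\mathbf 1_{\{|\zeta|\le1/2\}}\;e^{-\sigma s}\prod_{i=1}^K\Big(1+\frac{s\rv{v}_i}{\mi}\Big)^{-\mi}\exp\Big(\mi\sum_{j=1}^K\frac{(-\zeta)^j}{j}\rv{M}_j\Big).
\]
Let $\psi_K(u)$ be the point of the closed unit disc nearest to $1-\int_0^\infty w(z)L_K(z/u)\dd z$. With $q=\max\{2^{-1/2},(4/5)^{\mi/4}\}<1$ and $\Omega=q^{-K}$, define
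\begin{equation}\label{eq:PK}
\mathtt P_K=1-\frac1{2\pi}\int_{-\Omega}^{\Omega}\Big(1-\frac{|\omega|}{\Omega}\Big)\frac{e^{1+\ii\omega}}{1+\ii\omega}\;\E\Big[\psi_K\Big(\frac{1+\ii\omega}{T}\Big)^{N}\Big]\dd\omega .
\end{equation}
Written out, this expression has $3K+3$ integrals, and $N$ is again only an exponent.

\begin{theorem}[Uniform representation]\label{thm:uniform}
Let the $\rv{g}_n$ be i.i.d.\ and positive with mean one and otherwise arbitrary law, with $w$ given by the expectation in \eqref{eq:w}. There is a constant $C$, depending only on $\alpha$ and $\mi$, such that for all $N$, $T$, $\lambda$, $d$, $\sigma$ and all integers $K\ge\max\{3,2/\mi\}$,
\begin{equation}\label{eq:uniform}
|\cp-\mathtt P_K|\le C\Big(1+\frac{N}{T\Lambda^{1/\delta}}\Big)K^{1+1/\delta}q^K .
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:uniform}.
\end{IEEEproof}

\begin{corollary}[One dimension for all $N$ and $T$]
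Fix $\alpha,\Lambda,\sigma,\md,\mi$. For every $\epsilon\in(0,1/2)$ there is a $K=O(\log(1/\epsilon))$ such that, for all $N$ and $T$, either $\cp\ge1-\epsilon$ or $|\cp-\mathtt P_K|\le\epsilon$.
\end{corollary}
\begin{IEEEproof}
Put $\tau=T/N$, $\rv{G}=\sum_n\rv{g}_n$ and $\rv{D}_n=\rv{g}_n/\rv{G}$. By Jensen's inequality, $\rv{S}\ge\rv{G}/(\rv{D}\cdot\rv{Y})$. By \eqref{eq:a}, $\rv{D}\cdot\rv{Y}$ is stochastically at most $\sigma+\rv{U}$. If $\rv{G}<N\sqrt\tau$, then at least half of the $\rv{g}_n$ are below $2\sqrt\tau$. Hence, by Markov's inequality,
\[
1-\cp\le2\,\P(\rv{g}_1<2\sqrt\tau)+\P(\sigma+\rv{U}>\tau^{-1/2})=O(\tau^{\md/2}+\tau^{\delta/2}).
\]
If $1-\cp>\epsilon$, then $N/T$ is at most polynomial in $1/\epsilon$, and \eqref{eq:uniform} applies.
\end{IEEEproof}

\section{Comparison with the Full-Correlation Model}
Throughout this section, $N\md>\delta$. This holds, for example, whenever $N\ge2$ and $\md\ge1/2$.

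\subsection{Asymptotic Analysis of $N$-Branch MRC}
\begin{proposition}[Low-outage constant]\label{prop:asym}
Let $\sigma=0$. As $\Lambda T^\delta\to0$, we have $1-\cp\sim\Theta_N\Lambda T^\delta$, where
\begin{equation}\label{eq:Theta}
\Theta_N=\E\bigg[\Big(\sum_{n=1}^N\frac{\rv{g}_n}{\rv{h}_n}\Big)^{-\delta}\bigg]=\frac1{\Gamma(\delta)}\int_0^\infty u^{\delta-1}\bigg[\frac{\Gamma(\md+\mi)}{\Gamma(\mi)}\,U\Big(\md,1-\mi,\frac{\mi u}{\md}\Big)\bigg]^N\dd u
\end{equation}
and $U$ is Tricomi's function. The corresponding FC constant is $\Theta_N^{\mathrm{FC}}=a\,\md^\delta\,\Gamma(N\md-\delta)/\Gamma(N\md)$.
\end{proposition}
\begin{IEEEproof}
We have $1-\cp=\E f(T\rv{I})$ with $f(y)=\P(\sum_n\rv{g}_n/y_n<1)$. The function $f$ is bounded and continuous on $\mathbb{R}_+^N$, and $f(y)\le\P(\sum_n\rv{g}_n<|y|)=O(|y|^{N\md})$.

The vector $T\rv{I}$ is distributed as a L\'evy process $\rv{X}_t$ at time $t=\Lambda T^\delta$. Its L\'evy measure $\nu_1$ is the image of $\delta v^{-1-\delta}\dd v\otimes\P(\rv{h}\in\cdot)$ under $(v,h)\mapsto vh$. For bounded continuous $\varphi$ vanishing near the origin, $t^{-1}\E\varphi(\rv{X}_t)\to\int\varphi\dd\nu_1$ as $t\to0$ \cite[Cor.~8.9]{sato}. Since $\P(|\rv{X}_t|>x)=O(tx^{-\delta})$, the region $|y|\le\varepsilon$ contributes $O(\varepsilon^{N\md-\delta})$ to $t^{-1}\E f(\rv{X}_t)$, uniformly in $t$. So the limit also holds for $f$, and it equals
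\[
\int_0^\infty\P\Big(\sum_n\rv{g}_n/\rv{h}_n<v\Big)\,\delta v^{-1-\delta}\dd v=\Theta_N .
\]
The integral in \eqref{eq:Theta} follows from $x^{-\delta}=\Gamma(\delta)^{-1}\int_0^\infty u^{\delta-1}e^{-ux}\dd u$, because the bracket is $\E e^{-u\rv{g}_1/\rv{h}_1}$. For the FC model, take all $\rv{h}_n$ equal.
\end{IEEEproof}

The FC constant is known \cite{dual}. The constant $\Theta_N$ was computed for $N=2$ in \cite{dual}, and bounded for Rayleigh fading and general $N$ in \cite{rayleigh}. Outage is linear in small $\lambda$ for every $N$, as conjectured in \cite{rayleigh}. For $N=2$, $\md=\mi=1$ and $\alpha=4$, Corollary~\ref{cor:int} gives $\Theta_2=\frac\pi2\big(\frac{3\sqrt2}4\log(1+\sqrt2)-\frac12\big)\approx0.683$, in agreement with \cite{dual}.

\subsection{Accuracy of the FC Model}
\begin{proposition}[FC outage deviation]\label{prop:fc}
Let $\Delta_N=\Theta_N^{\mathrm{FC}}/\Theta_N$.
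\begin{enumerate}
\item For $N\ge2$, $\Delta_N>1$. So without noise the FC model is pessimistic whenever $\Lambda T^\delta$ is small enough.
\item As $N\to\infty$, $\Delta_N\to a\,(\mi/(\mi-1))^\delta$ if $\mi>1$, and $\Delta_N\to\infty$ if $\mi\le1$.
\item If $\alpha\ge4$, then $1-\cpfc\le\Delta_N(1-\cp)$ for all $T$, $\lambda$ and $\sigma$. The constant $\Delta_N$ is best possible.
\end{enumerate}
\end{proposition}
\begin{IEEEproof}
Let $\rv{G}=\sum_n\rv{g}_n$ and $\rv{D}_n=\rv{g}_n/\rv{G}$, so that $\rv{G}$ and $\rv{D}$ are independent. Put $H(y)=(\sum_n\rv{D}_n/y_n)^{-1}$. Then $\rv{S}=\rv{G}/H(\rv{Y})$, $\Theta_N=\E[\rv{G}^{-\delta}H(\rv{h})^\delta]$ and $\Theta_N^{\mathrm{FC}}=a\,\E[\rv{G}^{-\delta}]$.

1) The power mean inequality gives $H(\rv{h})^\delta\le\sum_n\rv{D}_n\rv{h}_n^\delta$, strictly almost surely if $N\ge2$. Thus $\rv{r}=\E[H(\rv{h})^\delta\mid\rv{D}]/a$ satisfies $\rv{r}\le1$, and $1/\Delta_N=\E\rv{r}<1$ for $N\ge2$.

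2) By the law of large numbers, $N^\delta\rv{G}^{-\delta}H(\rv{h})^\delta\to(\E[1/\rv{h}_1])^{-\delta}$ almost surely. The inequality in 1) bounds the second moments for large $N$, so the expectations converge too. Finally, $N^\delta\Theta_N^{\mathrm{FC}}\to a$, and $\E[1/\rv{h}_1]$ equals $\mi/(\mi-1)$ for $\mi>1$ and is infinite otherwise.

3) The function $H$ is increasing, concave and homogeneous, hence superadditive. Therefore
\[
H(\rv{Y})\ge\sigma+\sum_i\rv{v}_iH\big((\rv{h}_{n,i})_n\big).
\]
Given the $\rv{g}_n$, the last sum has the law of $\rv{r}^{1/\delta}\rv{I}_1$.

Let $\Sigma_\gamma$ have Laplace transform $e^{-s^\gamma}$. For $\delta\le1/2$, comparing Laplace transforms shows that $\Sigma_\delta$ has the law of $\Sigma_{2\delta}\Sigma_{1/2}^{1/(2\delta)}$ with independent factors. Since $\Sigma_{1/2}^{-1/2}$ is half-normal, $\rv{I}_1^{-\delta}$ is a scale mixture of half-normal variables, and its distribution function is concave. It follows that $\P(r^{1/\delta}\rv{I}_1>x)\ge r\,\P(\rv{I}_1>x)$ for all $r\in(0,1]$ and all real $x$. Taking $x=\rv{G}/T-\sigma$ and averaging gives $1-\cp\ge\E[\rv{r}]\,(1-\cpfc)$. Sharpness follows from Proposition~\ref{prop:asym}.
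\end{IEEEproof}

For Rayleigh fading and $\alpha=4$ we get $\Delta_2\approx1.15$, so the dual-branch FC outage probability never exceeds the true one by more than about $15\%$. By part 2), no such guarantee holds uniformly in $N$ for Rayleigh-faded interferers.

\section{Conclusion and Future Work}
We determined the success probability of interference-aware MRC for any number of branches and all real Nakagami parameters, and showed that the number of integrals needed for a given accuracy does not grow with the number of branches. Theorems~\ref{thm:series} and~\ref{thm:uniform} bound dimensions and truncation errors. They make no claim about running time, and their constants are not optimized. We have not found an exact formula with a fixed finite number of integrals for all $N$. It also remains open whether part 3) of Proposition~\ref{prop:fc} holds for $2<\alpha<4$.

\appendix
\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}
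Termwise integration gives $\int_0^\infty e^{-pz}\sqrt{g/z}\,J_1(2\sqrt{gz})\dd z=1-e^{-g/p}$ for $\operatorname{Re}p>0$. Taking $p=y/u$ and averaging over $g$,
\begin{equation}\label{eq:wL}
\E e^{-u\rv{g}_1/y}=1-\int_0^\infty w(z)e^{-zy/u}\dd z,\qquad y>0,\ \operatorname{Re}u>0 .
\end{equation}
Let $\mu$ be the finite signed measure consisting of a unit atom at $0$ and the density $-w$. For $y\in(0,\infty)^N$ put
\[
F_T(y)=\P\Big(\sum_n\rv{g}_n/y_n<T\Big).
\]
For $u>0$, multiplying \eqref{eq:wL} over the branches yields
\[
u\int_0^\infty e^{-uT}F_T(y)\dd T=\prod_n\E e^{-u\rv{g}_n/y_n}=\int e^{-z\cdot y/u}\,\mu^{\otimes N}(\mathrm dz).
\]
Now $e^{-x/u}=u\int_0^\infty e^{-uT}J_0(2\sqrt{Tx})\dd T$ and $|J_0|\le1$. By Fubini's theorem and uniqueness of Laplace transforms,
\begin{equation}\label{eq:lin}
F_T(y)=\int J_0\big(2\sqrt{T\,z\cdot y}\big)\,\mu^{\otimes N}(\mathrm dz)
\end{equation}
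for every $T>0$, since both sides are continuous in $T$. The right side involves $y$ only through the linear form $z\cdot y$, which is what allows us to average over the interference. We claim that
\begin{equation}\label{eq:WJ}
\E J_0\big(2\sqrt{T\,z\cdot\rv{Y}}\big)=\mathcal W\big(\sigma T|z|,\,T^\delta\A(z)\big).
\end{equation}
Both sides are continuous in $T$. The Laplace transform in $T$ of the left side is $u^{-1}\E e^{-z\cdot\rv{Y}/u}=u^{-1}\exp(-\sigma|z|/u-\A(z)/u^\delta)$. Termwise integration, which is absolutely convergent, gives the same for the right side. This proves \eqref{eq:WJ}, and with it $|\mathcal W|\le1$ at these arguments.

Now set $y=\rv{Y}$ in \eqref{eq:lin}, average, and expand $\mu^{\otimes N}$ according to which coordinates sit at the atom. By symmetry, the terms with $j$ free coordinates give $(-1)^j\binom Nj$ times the integral in \eqref{eq:main}. The term $j=0$ equals one. Since $\cp=1-\E F_T(\rv{Y})$, the theorem follows.\hfill$\blacksquare$

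\subsection{Proof of Theorem~\ref{thm:series}}\label{app:series}
We interpolate between the unfaded and the true interference with a complex parameter $t$, and bound the result independently of $N$. Write $m=\md$, $M=\lceil m\rceil$ and $F=F_T$.

\textit{Step 1: The interpolating function.}
The variable $m\rv{g}_n$ has the law of $\rv{X}_n\rv{G}_n$, where $\rv{G}_n\sim\mathrm{Gamma}(M,1)$ and $\rv{X}_n\sim\mathrm{Beta}(m,M-m)$ are independent. For integer $m$, take $\rv{X}_n=1$. On $(0,\infty)^N$ define
\[
\xi(\mathrm dz)=\P\Big(\sum_n\rv{X}_nz_n<mT\Big)\prod_n\frac{z_n^{M-1}}{\Gamma(M)}\dd z,\qquad\mathcal D=\prod_n\Big(-\frac{\partial}{\partial z_n}\Big)^M .
\]
Conditioning on $\rv{G}_n/y_n=z_n$ gives, for fixed $y$ and for any random $\rv{y}$ in $(0,\infty)^N$,
\begin{equation}\label{eq:Frep}
F(y)=\int e^{-z\cdot y}\prod_ny_n^M\;\xi(\mathrm dz),\qquad\E F(\rv{y})=\int\mathcal D\big[\E e^{-z\cdot\rv{y}}\big]\,\xi(\mathrm dz).
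\end{equation}
For complex $t$ put
\[
\A_t=(1-t)b\A_0+t\A,\qquad\Pi(t)=\int\mathcal D\big[e^{-\sigma|z|-\A_t(z)}\big]\,\xi(\mathrm dz).
\]
Then $\Pi(1)=1-\cp$.

\textit{Step 2: Domination.}
Index the derivatives in $\mathcal D$ by $[N]\times[M]$. For a nonempty subset $B$ of this set, write $f^B=-\prod_{(n,l)\in B}(-\partial/\partial z_n)f$. Fa\`a di Bruno's formula states that
\begin{equation}\label{eq:faa}
\mathcal D\big[e^{-\sigma|z|-f}\big]=e^{-\sigma|z|-f}\,\mathcal B[f],\qquad\mathcal B[f]=\sum_{B_0}\sigma^{|B_0|}\sum_\pi\prod_{B\in\pi}f^B .
\end{equation}
Here $B_0$ runs over the subsets of $[N]\times[M]$, and $\pi$ over the partitions of the complement of $B_0$. If $f(z)=\int(1-e^{-z\cdot y})\,\ell(\mathrm dy)$ for a positive measure $\ell$, then every $f^B$ is nonnegative. This applies to $\A$ and $\A_0$.

Fix $R\in(1,1/\rho)$ and put
\[
\gamma=b(1-R\rho)/2,\qquad C=(1+R)/\gamma,\qquad f=\gamma(\A+\A_0).
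\]
By \eqref{eq:a}, $|\A-b\A_0|\le\rho b\A_0$. For $|t|\le R$ we therefore have $\operatorname{Re}\A_t\ge2\gamma\A_0\ge f$ and $|\A_t^B|\le Cf^B$. Hence
\begin{equation}\label{eq:dom}
\big|\mathcal D\big[e^{-\sigma|z|-\A_t}\big]\big|\le e^{-\sigma|z|-f}\,\mathcal B[Cf].
\end{equation}
The function $f$ is the Laplace exponent of the interference in an auxiliary network. Its path gains form a PPP of intensity $2\gamma\nu$. Each of its interferers independently, with equal probability, either fades as before or has gain one on all antennas. By \eqref{eq:Frep}, $\int e^{-\sigma|z|-f}\mathcal B[f]\dd\xi\le1$. Since $\mathcal B[Cf]\le C^{NM}\mathcal B[f]$, the bound \eqref{eq:dom} is integrable. Thus $\Pi$ is holomorphic for $|t|<1/\rho$.

\textit{Step 3: A bound that does not depend on $N$.}
In this step, all random variables refer to the auxiliary network, and $\Psi$ denotes its path gains together with their types. Put
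\[
m_0=\min\{m,1\},\qquad C'=C^{M/m_0},\qquad v_0=1/(C'mT).
\]
Call an interferer near if its path gain exceeds $v_0$, and far otherwise. Let $\rv{K}$ be the number of near interferers, with mean $\bar K=2\gamma\Lambda v_0^{-\delta}$. Split $\rv{Y}_n=\sigma+\rv{I}_n'+\rv{I}_n''$ and $f=f_1+f_2$ into near and far parts. By the PGFL,
\[
\E\Big[C^{\rv{K}}e^{-z\cdot\rv{Y}-\sum_ns_n(\sigma+\rv{I}_n'+C\rv{I}_n'')}\Big]=\exp\Big(-\sigma|z+s|+(C-1)\bar K-Cf_1(z+s)-f_2(z+Cs)\Big).
\]
Apply $\prod_n(-\partial/\partial s_n)^M$ at $s=0$ and use \eqref{eq:faa}. The exponential is at least $e^{-\sigma|z|-f}$ there, because $f_1\le\bar K$. Each block $B$ contributes $Cf_1^B+C^{|B|}f_2^B\ge Cf^B$. Consequently,
\[
e^{-\sigma|z|-f}\,\mathcal B[Cf]\le\E\Big[C^{\rv{K}}e^{-z\cdot\rv{Y}}\prod_n\big(\rv{Y}_n+(C-1)\rv{I}_n''\big)^M\Big].
\]
Integrating against $\xi$ and using \eqref{eq:Frep} and \eqref{eq:dom}, we get for $|t|\le R$
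\begin{equation}\label{eq:step3}
|\Pi(t)|\le\E\Big[C^{\rv{K}}F(\rv{Y})\prod_n\big(1+(C-1)\rv{I}_n''/\rv{Y}_n\big)^M\Big].
\end{equation}

Chernoff's bound gives $F(y)\le e^{umT}\prod_n(1+u/y_n)^{-m_0}$ for every $u\ge0$. Convexity gives $(1+(C-1)x)^{M/m_0}\le1+C'x$ on $[0,1]$. Let $\rv{V}=\E[\rv{I}_n''\mid\Psi]$, which is the sum of the far path gains, and take $u=C'\rv{V}$. Then \eqref{eq:step3} becomes
\[
|\Pi(t)|\le\E\bigg[C^{\rv{K}}e^{\rv{V}/v_0}\prod_n\Big(1+C'\,\frac{\rv{I}_n''-\rv{V}}{\rv{Y}_n+C'\rv{V}}\Big)^{m_0}\bigg].
\]
Given $\Psi$, the factors of the product are independent. Given $\Psi$ and $\rv{I}_n'$, the numerator $\rv{I}_n''-\rv{V}$ has mean zero and increases with $\rv{I}_n''$, while $1/(\rv{Y}_n+C'\rv{V})$ decreases. By Chebyshev's covariance inequality, the fraction has nonpositive conditional mean. Since $m_0\le1$, Jensen's inequality shows that each factor has conditional mean at most one. This eliminates $N$.

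The variables $\rv{K}$ and $\rv{V}$ are independent, and $e^x-1\le2x$ on $[0,1]$. The PGFL and $\Lambda\le c$ now give
\begin{equation}\label{eq:CR}
|\Pi(t)|\le\E[C^{\rv{K}}]\,\E[e^{\rv{V}/v_0}]\le\exp\Big(\bar K\Big(C+\frac{2\delta}{1-\delta}\Big)\Big)\le e^{C_R\kappa},\qquad C_R=2\gamma(C')^\delta\Big(C+\frac{2\delta}{1-\delta}\Big).
\end{equation}

\textit{Step 4: The Taylor coefficients.}
Let $\phi_v(z)=\E e^{-vz\cdot\rv{h}}-e^{-\beta v|z|}$, so that $\int\phi_v\,\nu(\mathrm dv)=b\A_0-\A$. By Cauchy's formula and \eqref{eq:dom}, the $k$th Taylor coefficient of $\Pi$ at $0$ is
\begin{equation}\label{eq:coef}
\frac1{k!}\int\mathcal D\Big[e^{-\sigma|z|-b\A_0}\Big(\int\phi_v\,\nu(\mathrm dv)\Big)^k\Big]\,\xi(\mathrm dz).
\end{equation}
On the other hand, \eqref{eq:Frep} shows that the alternating sum in \eqref{eq:pk} equals $\int\mathcal D[e^{-\sigma|z|-b\A_0}\prod_{i=1}^k\phi_{v_i}]\dd\xi$. To interchange the integrations, note that $\int|\phi_v|\dd\nu\le2\A_0$ and $\int|\phi_v^B|\dd\nu\le\A^B+\A_0^B$. By Leibniz's rule,
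\[
\int\Big|\mathcal D\Big[e^{-\sigma|z|-b\A_0}\prod_i\phi_{v_i}\Big]\Big|\dd\nu^{\otimes k}\le\mathrm{const}\cdot(1+\A_0)^ke^{-\sigma|z|-b\A_0}\,\mathcal B[f],
\]
with a constant that does not depend on $z$. Since $f\le2\gamma\A_0$ and $2\gamma<b$, the right side is at most a multiple of $e^{-\sigma|z|-f}\mathcal B[f]$, which is $\xi$-integrable. Thus \eqref{eq:pk} converges absolutely and equals \eqref{eq:coef}. Evaluating the Taylor series at $t=1$ proves \eqref{eq:series}. Cauchy's estimate and \eqref{eq:CR} prove \eqref{eq:pkbound}.

\textit{Step 5: Integer $m$.}
Here $\xi$ is supported on $|z|\le mT$, where $\A_0\le\kappa$. For any $R>0$, put $f_R=R\A+(1+R)b\A_0$. For $|t|\le R$ we have $|\A_t^B|\le f_R^B$ and
\[
f_R-\operatorname{Re}\A_t\le R\big(\A+b\A_0+|\A-b\A_0|\big)\le2R\kappa .
\]
Since $f_R$ is again the Laplace exponent of a positive random vector, \eqref{eq:Frep} and \eqref{eq:faa} show that $\Pi$ is entire and $|\Pi(t)|\le e^{2R\kappa}$ for $|t|\le R$. Cauchy's estimate with $R=k/(2\kappa)$ gives the last assertion.\hfill$\blacksquare$

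\subsection{Proof of Theorem~\ref{thm:uniform}}\label{app:uniform}
Below, $C$ denotes constants that depend only on $\alpha$ and $\mi$, and $\chi=N/(T\Lambda^{1/\delta})$. The variables $\Lambda\rv{v}_i^{-\delta}$ are the arrival times of a unit-rate Poisson process. Given $\rv{v}_1,\dots,\rv{v}_K$, the ratios $\rv{v}_i/\rv{v}_K$ with $i>K$ form a PPP on $(0,1)$ of intensity $\Lambda\rv{v}_K^{-\delta}\delta r^{-1-\delta}\dd r$. This gives \eqref{eq:cf}.

To see that \eqref{eq:cf} is integrable, let $\|\eta\|_\infty\ge1$ and choose $r_0$ with $\max_j|\eta_j|r_0^j=1$. Then $r_0\le\|\eta\|_\infty^{-1/K}$. Restricting to $(0,r_0)$ and rescaling,
\[
\int_0^1\Big(1-\cos\sum_j\eta_jr^j\Big)\frac{\mathrm dr}{r^{1+\delta}}\ge\|\eta\|_\infty^{\delta/K}\min_{\|\eta'\|_\infty=1}\int_0^1\Big(1-\cos\sum_j\eta_j'r^j\Big)\frac{\mathrm dr}{r^{1+\delta}} .
\]
The minimum is positive by compactness, so \eqref{eq:cf} decays like a stretched exponential.

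\textit{Step 1: Approximating one branch.}
Given $\Phi$, the branches are i.i.d. The conditional Laplace transform of $\rv{Y}_1$ is $L(s)=e^{-\sigma s}\prod_{i\ge1}(1+s\rv{v}_i/\mi)^{-\mi}$. Identity \eqref{eq:wL} and the bound $|w|\le1$ hold for any unit-mean law of $\rv{g}_1$. So for $\operatorname{Re}u>0$,
\[
\E e^{-u\rv{S}}=\E[\psi(u)^N],\qquad\psi(u)=1-\int_0^\infty w(z)L(z/u)\dd z,\qquad|\psi(u)|\le1 .
\]

Let $\ell_K$ be the Taylor polynomial of degree $K$ of $\log(1+x)$. For $|x|\le1/2$, the remainder is at most $2|x|^{K+1}/(K+1)\le2^{-K}|x|$. If also $\operatorname{Re}x\ge0$, then, since $K\ge3$,
\[
\operatorname{Re}\ell_K(x)\ge\tfrac12\log(1+|x|^2)-\tfrac12|x|^4\ge0 .
\]
For $|\zeta|\le1/2$, the function $L_K$ arises from $L$ by replacing $\log(1+x)$ with $\ell_K(x)$ at $x=\zeta\rv{v}_i/\rv{v}_K$, for all $i>K$. As $e^{-x}$ is $1$-Lipschitz on the right half-plane, $|L-L_K|\le\mi2^{-K}\rv{M}_1$ in this range. For $|\zeta|>1/2$, we have $L_K=0$, and the $K$ nearest interferers give $|L|\le(1+|\zeta|^2)^{-K\mi/2}$.

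Projection onto the unit disc is $1$-Lipschitz and fixes $\psi(u)$. Substituting $z=|u|\mi|\zeta|/\rv{v}_K$ and using $K\mi\ge2$, we obtain
\[
|\psi(u)-\psi_K(u)|\le\frac{|u|\mi}{\rv{v}_K}\Big(\mi2^{-K}\rv{M}_1+2\,(4/5)^{K\mi/2}\Big).
\]
Moreover, $\E[\rv{M}_1\mid\rv{v}_K]=\Lambda\rv{v}_K^{-\delta}\delta/(1-\delta)$, and $\Lambda\rv{v}_K^{-\delta}$ is $\mathrm{Gamma}(K,1)$. Since $|\psi^N-\psi_K^N|\le N|\psi-\psi_K|$,
\begin{equation}\label{eq:psi}
\E\big|\psi(u)^N-\psi_K(u)^N\big|\le CN|u|\,\Lambda^{-1/\delta}K^{1+1/\delta}q^{2K}.
\end{equation}

\textit{Step 2: The density of $N/\rv{S}$ is bounded independently of $N$.}
Write $N/\rv{S}=W(\rv{Y})$, where $W(y)=N/\sum_n(\rv{g}_n/y_n)$. This function is increasing, concave and homogeneous, hence superadditive. Let $j=\lfloor1/\mi\rfloor+1$, so that $j\mi>1$. Decompose $\rv{Y}=\rv{Y}'+\rv{v}_j\rv{H}$, where
\[
\rv{H}_n=\sum_{i\le j}(\rv{v}_i/\rv{v}_j)\rv{h}_{n,i}\ge\sum_{i\le j}\rv{h}_{n,i}
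\]
and $\rv{Y}'$ contains the noise and all later interferers.

Condition on all fading gains, on the $\rv{v}_i$ with $i>j$, and on the ratios $\rv{v}_i/\rv{v}_j$ with $i<j$. Then $\P(\rv{v}_j>x\rv{v}_{j+1})=x^{-j\delta}$ for $x\ge1$, so the density of $\rv{v}_j$ is at most $j\delta/\rv{v}_{j+1}$. By superadditivity, $v\mapsto W(\rv{Y}'+v\rv{H})$ increases at rate at least $W(\rv{H})$. Hence the density of $N/\rv{S}$ is at most
\begin{equation}\label{eq:dens}
j\delta\;\E\Big[\frac1{\rv{v}_{j+1}W(\rv{H})}\Big]\le j\delta\;\E\Big[\frac1{\rv{v}_{j+1}}\Big]\,\E\Big[\frac1{\sum_{i\le j}\rv{h}_{1,i}}\Big]\le C\Lambda^{-1/\delta}.
\end{equation}
The last expectation is finite because $j\mi>1$.

\textit{Step 3: Inversion.}
The function $\varphi(x)=e^{-x}\P(\rv{S}<Tx)$ vanishes for $x\le0$ and has Fourier transform $\E[\psi((1+\ii\omega)/T)^N]/(1+\ii\omega)$. By \eqref{eq:dens}, $|\varphi(1+s)-\varphi(1)|\le C(1+\chi)\min\{1,|s|\}$. If $\psi_K$ is replaced by $\psi$, the term subtracted from one in \eqref{eq:PK} becomes the Fej\'er mean
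\[
e\int_{\mathbb{R}}\varphi(1+s)\,\frac{1-\cos\Omega s}{\pi\Omega s^2}\dd s .
\]
This differs from $e\varphi(1)=1-\cp$ by at most $C(1+\chi)(1+\log\Omega)/\Omega$. By \eqref{eq:psi}, the replacement itself changes \eqref{eq:PK} by at most $C\chi\,\Omega K^{1+1/\delta}q^{2K}$. With $\Omega=q^{-K}$, the two bounds add up to \eqref{eq:uniform}.\hfill$\blacksquare$

\end{document}
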